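\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{A Generic Inequality for Repair Subspaces and the Sub-Packetization of Two-Parity MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how long a linear $(k+2,k)$ maximum distance separable (MDS) code with sub-packetization level $N$ can be if its systematic nodes have the optimal repair bandwidth. The known constructions reach $k=3\log_2N$, which is conjectured to be optimal up to an additive constant, whereas the best published upper bound is about $4.82\log_2N$. We give a generic inequality that relates the number of repair subspaces to the codimensions of their sums, and apply it to prove that 1) $k\le 3.477\log_2N+1$ over every field, and 2) $k\le 3\log_2N+1$ for $N=2,4,8,16$. The first result removes nearly three quarters of the gap in the leading coefficient, and shows that the least possible sub-packetization level grows with $k$ at an exponential rate between $1.22$ and $1.26$. For codes in which all the helper nodes use the same repair matrix, the second result holds without the term $+1$ and determines the maximum length exactly. An intermediate step gives $N\ge r^{(k-1)/(2r)}$ for any number $r$ of parities. The conjecture for general $N$ is not settled.
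\end{abstract}

\section{Introduction}

A distributed storage system protects a file against node failures by spreading redundant data over many nodes. An $(n=k+r,k)$ MDS code does this with the least possible storage, since any $k$ nodes determine the file. The most frequent event in such a system, however, is the loss of a single node, and its cost is measured by the \textit{repair bandwidth}, \textit{i.e.}, the amount of data that the other nodes must send to restore the lost one.

Suppose that every node stores $N$ symbols, where $N$ is called the \textit{sub-packetization level}. Dimakis \textit{et al.} \cite{Dimakis} showed that when all the $n-1$ surviving nodes help, at least $(n-1)N/r$ symbols must be sent. Many codes attain this bound. In particular, the generic transformation of Li, Tang, and Tian \cite{LTT} gives any $r$ nodes of a nonbinary MDS code the optimal repair bandwidth, at the price of multiplying $N$ by $r$. Applied to the long MDS code of Wang, Tamo, and Bruck \cite{WTB}, which has $k=(r+1)\log_rN$ optimally repairable systematic nodes, it yields a code that repairs all of its nodes optimally.

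The transformation shows that repairing the parity nodes costs at most a factor of $r$. What remains is to determine the cost of repairing the systematic nodes. It is conjectured \cite{AG} that the long MDS code is essentially the best possible, \textit{i.e.}, that every linear code with optimal repair satisfies
\begin{equation}\label{eq:conj}
k\le (r+1)\log_rN+O(1).
\end{equation}
The case $r=2$ is the most basic one and has been studied the longest \cite{TWB,GTC}. Here \eqref{eq:conj} predicts the coefficient $3$ in front of $\log_2N$, while the best published coefficient, due to Alrabiah and Guruswami \cite{AG}, is $2/\log_2(4/3)\approx4.82$.

In this paper we prove that every linear $(k+2,k)$ MDS code whose systematic nodes have the optimal repair bandwidth satisfies
\begin{equation}\label{eq:main}
k\le 3.477\log_2N+1,
\end{equation}
and that $k\le3m+1$ whenever $N\le2^m$ with $m\in\{1,2,3,4\}$. No assumption is made on the field or on the structure of the coding matrices. Thus we confirm the conjectured value for $N=2,4,8,16$. For large $N$ we fall short of it, since the coefficient in \eqref{eq:main} is still larger than $3$.

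Both results come from one inequality, which says that a long code must have many sets of repair subspaces that fail to span the whole space. We then show that such sets cannot be numerous. For this purpose the same inequality is used a second time, inside the annihilator of each such set.

The rest of the paper proceeds as follows. Section II compares our results and methods with earlier ones. Section III translates the repair problem into a problem on subspaces. Section IV proves the generic inequality, and Section V derives the bounds from it. Section VI concludes the paper.

\section{Historical Notes and Relation to Existing Works}

For codes with the optimal rebuilding access, where the helper nodes send stored symbols without combining them, the sub-packetization problem is well understood. The lower bounds in \cite{TWB,BVK} essentially match the level $r^{\lceil n/r\rceil}$ achieved in \cite{YB,SVK,LTT}. If the helper nodes may compute, then smaller levels are possible. The long MDS code \cite{WTB} has $N=r^{k/(r+1)}$ and repairs the systematic nodes, and the code in \cite{LWHY} has $N=r^{\lceil n/(r+1)\rceil}$ and repairs all the nodes.

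Lower bounds in this general setting have been harder to obtain. Tamo, Wang, and Bruck \cite{TWB} reduced the problem to one on a family of subspaces and linear maps. Goparaju, Tamo, and Calderbank \cite{GTC} proved that $k=O(\log^2N)$ for fixed $r$, and Alrabiah and Guruswami \cite{AG} proved that
\begin{equation}\label{eq:AG}
N\ge\left(\frac{r^2}{r^2-r+1}\right)^{(k-1)/2}.
\end{equation}
For $r=2$ and $N=4$, Ihringer \cite{Ihringer} showed that such a family has at most six members and classified the extremal ones. Table \ref{tab:comp} compares the bounds for two parities. The recent works \cite{LW,ZLH} treat a different question, namely the repair bandwidth when the field and the sub-packetization level are fixed.

\begin{table*}[htbp]
\begin{center}
\caption{Bounds on the largest $k$ for which a linear $(k+2,k)$ MDS code with sub-packetization level $N=2^m$ can repair its systematic nodes optimally}\label{tab:comp}
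\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & General $m$ & $N=8$ & $N=16$ & $N=2^8$ & $N=2^{13}$\\
\hline\hline
Upper bound in \cite{GTC} & $2m(m+1)+1$ & 25 & 41 & 145 & 365\\
\hline
Upper bound in \cite{AG} & $4.819m+1$ & 15 & 20 & 39 & 63\\
\hline
Upper bounds in this paper & $3.477m+1$, and $3m+1$ if $m\le4$ & 10 & 13 & 28 & 46\\
\hline\hline
Achieved by the long MDS code \cite{WTB} & $3m$ & 9 & 12 & 24 & 39\\
\hline
\end{tabular}
\end{center}
\end{table*}

Several of our ingredients come from these works. The idea of counting the linear maps that preserve all the repair subspaces is due to \cite{AG}, and the one-step estimate in Lemma \ref{lem:step} is essentially theirs. That estimate contains a term which counts the maps that annihilate one subspace. In \cite{AG} this term is bounded immediately, which leads to \eqref{eq:AG}. We keep it and apply the same estimate to it again. The halving of codimensions in \eqref{eq:half}, and the linear independence of products of coding matrices used in Theorem \ref{thm:exempt}, go back to \cite{GTC}. The proof of Theorem \ref{thm:density} is modeled on the analysis of random subsets of uniformly dense matroids; see, \textit{e.g.}, \cite{Karger,Soto}.

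The improvement for two parities rests on two further steps. First, a largest non-spanning set of subspaces can be left out of the count at no cost. Second, the number of non-spanning sets is limited by a bound on the dual family.

\section{Preliminaries}

For integers $a<b$, write $[a,b)=\{a,a+1,\cdots,b-1\}$. Consider a linear $(n=k+r,k)$ MDS code over $\F_q$ with $r\ge2$, in systematic form. Node $j\in[0,k)$ stores a column vector $\mathbf f_j$ of length $N$, and node $k+s$ stores
\begin{equation*}
\mathbf f_{k+s}=A_{s,0}\mathbf f_0+\cdots+A_{s,k-1}\mathbf f_{k-1},\quad s\in[0,r).
\end{equation*}
The MDS property implies that every \textit{coding matrix} $A_{s,j}$ is invertible. Node $i$ has the \textit{optimal repair bandwidth} if there are $N/r\times N$ \textit{repair matrices} $S_{i,j}$ such that the vectors $S_{i,j}\mathbf f_j$, $j\in[0,n)\setminus\{i\}$, determine $\mathbf f_i$. We say that the repair matrices are \textit{constant} if $S_{i,j}$ does not depend on $j$. The long MDS code has this property.

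The following definition extends the MSR subspace families of \cite{AG} to subspaces of unequal dimensions. We need this extension even though the families that come from codes have equal dimensions. All vector spaces below have finite dimension, and the field is arbitrary.

\begin{Definition}
A finite family $(H_i)_{i\in I}$ of subspaces of a vector space $V$ is \textit{$r$-separated} if there are invertible linear maps $\Phi_{i,s}:V\to V$, for $i\in I$ and $s\in[0,r)$, such that $\Phi_{i,0}$ is the identity and
\begin{itemize}
\item[(P1)] $\Phi_{i,s}(H_j)=H_j$ for all $j\ne i$ and all $s$;
\item[(P2)] the sum $\Phi_{i,0}(H_i)+\cdots+\Phi_{i,r-1}(H_i)$ is direct.
\end{itemize}
The family is \textit{full} if $\dim H_i=(\dim V)/r$ for all $i\in I$. Its \textit{size} is $|I|$. When $r=2$ we write $\Phi_i$ for $\Phi_{i,1}$.
\end{Definition}

Every subfamily of an $r$-separated family is $r$-separated. The next lemma is the reduction of \cite{TWB}; we include its short proof.

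\begin{Lemma}\label{lem:code}
If all the systematic nodes have the optimal repair bandwidth, then $\F_q^N$ contains a full $r$-separated family of size $k-1$. If the repair matrices are constant, then it contains one of size $k$.
\end{Lemma}

\begin{proof}
Let $\langle S\rangle$ be the row space of a matrix $S$, and fix $i\in[0,k)$. By considering files in which only $\mathbf f_i$ is nonzero, we see that the $N\times N$ matrix obtained by stacking $S_{i,k+s}A_{s,i}$, $s\in[0,r)$, is invertible. Hence every $S_{i,k+s}$ has rank $N/r$, and
\begin{equation}\label{eq:span}
\bigoplus_{s=0}^{r-1}\langle S_{i,k+s}A_{s,i}\rangle=\F_q^N .
\end{equation}
Let $j\in[0,k)\setminus\{i\}$ and $S_{i,j}\mathbf f_j=0$. Suppose that $S_{i,k+s}A_{s,j}\mathbf f_j\ne0$ for some $s$. Set the systematic nodes other than $i$ and $j$ to zero. By \eqref{eq:span}, there is a nonzero $\mathbf f_i$ that makes all the downloaded data zero, which is impossible. Therefore $\langle S_{i,k+s}A_{s,j}\rangle\subseteq\langle S_{i,j}\rangle$, and comparing dimensions gives
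\begin{equation}\label{eq:align}
\langle S_{i,k+s}A_{s,j}\rangle=\langle S_{i,j}\rangle,\quad s\in[0,r).
\end{equation}

For $i,j\in[1,k)$, put $H_i=\langle S_{i,0}\rangle$ and $B_{s,j}=A_{s,0}^{-1}A_{s,j}$. By \eqref{eq:align}, $H_iB_{s,j}=\langle S_{i,k+s}A_{s,j}\rangle$. This space does not depend on $s$ if $j\ne i$, and for $j=i$ these spaces form the direct sum \eqref{eq:span}. Thus the maps $\Phi_{j,s}:\mathbf x\mapsto\mathbf xB_{s,j}B_{0,j}^{-1}$ on row vectors satisfy (P1) and (P2). If $S_{i,j}=S_i$ for all $j$, take instead $H_i=\langle S_i\rangle$ and $B_{s,j}=A_{s,j}$ for all $i,j\in[0,k)$.
\end{proof}

We shall use two operations on separated families. For a subspace $H\subseteq V$, let $H^\perp$ be its annihilator in the dual space $V^*$.

\begin{Lemma}\label{lem:ops}
Let $(H_i)_{i\in I}$ be an $r$-separated family in $V$.
\begin{itemize}
\item[(i)] Let $J\subseteq I$ and $W=\bigcap_{j\in J}H_j$, with $W=V$ if $J=\emptyset$. Then $(W\cap H_i)_{i\in I\setminus J}$ is $r$-separated in $W$.
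\item[(ii)] If $r=2$ and the family is full, then $(H_i^\perp)_{i\in I}$ is a full $2$-separated family in $V^*$, with the maps $\lambda\mapsto\lambda\circ\Phi_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) For $i\notin J$, the maps $\Phi_{i,s}$ send $W$ onto itself by (P1), and their restrictions to $W$ inherit (P1) and (P2).

(ii) The map $\lambda\mapsto\lambda\circ\Phi_i$ sends $H_j^\perp$ onto $(\Phi_i^{-1}(H_j))^\perp$, which equals $H_j^\perp$ when $j\ne i$. As the family is full, $H_i+\Phi_i^{-1}(H_i)=V$. Hence $H_i^\perp\cap(\Phi_i^{-1}(H_i))^\perp=\{0\}$.
\end{proof}

\section{A Generic Inequality for Repair Subspaces}

In this section we bound the size of a separated family in terms of the codimensions of the sums of its members. We begin with a small example, in which all the estimates hold with equality.

\subsection{An Example with $N=2$}\label{sec:ex}

Let $q\ge3$ and $V=\F_q^2$, and let $H_1,H_2,H_3$ be the lines spanned by $(1,0)$, $(0,1)$, and $(1,1)$. Let $\Phi_i$ act on the two lines other than $H_i$ by two distinct nonzero scalars. This is a full $2$-separated family, and it is the building block of the long MDS code with two parities.

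\textbf{Exempting $H_3$:} The identity and $\Phi_3$ are linearly independent, and both preserve $H_1$ and $H_2$. They span the $2$-dimensional space of diagonal matrices.

\textbf{Releasing $H_2$:} To a pair $(\psi_0,\psi_1)$ of diagonal matrices we assign $\psi_0+\Phi_2\psi_1$. This map preserves $H_1$, and it can be zero only if $\psi_1$ annihilates $H_2$. The maps preserving $H_1$ form a space of dimension $3$, and those that also annihilate $H_2$ form a space of dimension $1$. Accordingly, $2\cdot2\le3+1$.

\textbf{Releasing $H_1$:} We treat both of these spaces in the same way, using $\Phi_1$, and get $2\cdot3\le4+2$ and $2\cdot1\le2+0$. The numbers $4,2,2,0$ are the dimensions of the spaces of all maps that annihilate $\{0\}$, $H_1$, $H_2$, and $H_1+H_2$, respectively. Each is $N$ times a codimension, so that
\begin{equation*}
2^3\le N\sum_{J\subseteq\{1,2\}}\operatorname{codim}\sum_{j\in J}H_j=8 .
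\end{equation*}

\subsection{The Generic Inequality}

Let $(H_i)_{i\in I}$ be an $r$-separated family of size $t$ in $V$, and let $U\subseteq V$ be a nonzero subspace. Put $U_i=U\cap H_i$ and
\begin{equation*}
c_U(J)=\dim U-\dim\sum_{j\in J}U_j,\quad J\subseteq I .
\end{equation*}
For disjoint sets $J,T\subseteq I$, let $\X(J,T)$ be the space of linear maps $\psi:U\to V$ such that
\begin{equation*}
\psi(U_j)=\{0\}\ \ (j\in J),\qquad \psi(U_j)\subseteq H_j\ \ (j\notin J\cup T).
\end{equation*}
No condition is imposed for $j\in T$. The argument has three steps.

\subsection*{\textbf{Step 1: Releasing one subspace}}

\begin{Lemma}\label{lem:step}
For every $i\notin J\cup T$,
\begin{align*}
r\dim\X(J,T)\le{}&\dim\X(J,T\cup\{i\})\\
&+(r-1)\dim\X(J\cup\{i\},T).
\end{align*}
\end{Lemma}

\begin{proof}
By (P1), the rule
\begin{equation*}
(\psi_0,\cdots,\psi_{r-1})\mapsto\sum_{s=0}^{r-1}\Phi_{i,s}\psi_s
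\end{equation*}
defines a linear map from $\X(J,T)^r$ to $\X(J,T\cup\{i\})$. Take a tuple in its kernel. For $x\in U_i$ we have $\Phi_{i,s}\psi_s(x)\in\Phi_{i,s}(H_i)$, so (P2) forces $\psi_s(x)=0$ for every $s$. Thus every $\psi_s$ lies in $\X(J\cup\{i\},T)$. Moreover, $\psi_0$ is determined by $\psi_1,\cdots,\psi_{r-1}$. The kernel therefore has dimension at most $(r-1)\dim\X(J\cup\{i\},T)$.
\end{proof}

\subsection*{\textbf{Step 2: Releasing all the subspaces}}

\begin{Theorem}\label{thm:generic}
For every $T\subseteq I$,
\begin{equation*}
r^{t-|T|}\dim\X(\emptyset,T)\le\dim V\sum_{J\subseteq I\setminus T}(r-1)^{|J|}c_U(J).
\end{equation*}
\end{Theorem}

\begin{proof}
For every $L\subseteq I\setminus T$ we have
\begin{equation*}
r^{|L|}\dim\X(\emptyset,T)\le\sum_{J\subseteq L}(r-1)^{|J|}\dim\X(J,T\cup(L\setminus J)).
\end{equation*}
This is trivial for $L=\emptyset$. It passes from $L$ to $L\cup\{i\}$ by applying Lemma \ref{lem:step} to every term on the right. Now take $L=I\setminus T$. The space $\X(J,I\setminus J)$ consists of all the linear maps from $U/\sum_{j\in J}U_j$ to $V$, so its dimension is $c_U(J)\dim V$.
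\end{proof}

\subsection*{\textbf{Step 3: Exempting a non-spanning set when $r=2$}}

We now take $U=V$ and write $c(J)=c_V(J)$, which is the codimension of $\sum_{j\in J}H_j$.

\begin{Theorem}\label{thm:exempt}
Let $(H_i)_{i\in I}$ be a full $2$-separated family of size $t$ in a space $V$ of dimension $N$. If $T\subseteq I$ and $c(T)>0$, then
\begin{equation*}
2^t\le N\sum_{J\subseteq I\setminus T}c(J).
\end{equation*}
\end{Theorem}

\begin{proof}
Write $T=\{i_1,\cdots,i_u\}$. By Theorem \ref{thm:generic}, it suffices to show that $\dim\X(\emptyset,T)\ge2^u$. By (P1), the $2^u$ products
\begin{equation}\label{eq:prod}
\Phi_{i_1}^{e_1}\Phi_{i_2}^{e_2}\cdots\Phi_{i_u}^{e_u},\quad e_1,\cdots,e_u\in\{0,1\},
\end{equation}
belong to $\X(\emptyset,T)$. We show that they are linearly independent.

Since $c(T)>0$, there is a nonzero $\lambda\in V^*$ that vanishes on $H_i$ for all $i\in T$. Let $\Lambda_0$ be the line spanned by $\lambda$, and let
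\begin{equation*}
\Lambda_s=\Lambda_{s-1}+\{\eta\circ\Phi_{i_s}:\eta\in\Lambda_{s-1}\},\quad 1\le s\le u.
\end{equation*}
The maps $\Phi_{i_1},\cdots,\Phi_{i_{s-1}}$ preserve $H_{i_s}$, so $\Lambda_{s-1}\subseteq H_{i_s}^\perp$. By Lemma \ref{lem:ops}(ii), the sum defining $\Lambda_s$ is direct, and hence $\dim\Lambda_u=2^u$. But $\Lambda_u$ is spanned by the compositions of $\lambda$ with the products \eqref{eq:prod}.
\end{proof}

\begin{Remark}
The gain in Step 3 is that the sum has fewer terms while the left side is unchanged. In the example of Section \ref{sec:ex}, the choice $T=\emptyset$ gives $8\le10$, whereas $T=\{3\}$ gives equality.
\end{Remark}

\section{Applications of the Generic Inequality}

We apply the inequality three times. The first application bounds the total dimension of an arbitrary separated family. It is then used as a tool in the second, which is our main result. The third treats small sub-packetization levels.

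\subsection{Separated Families of Arbitrary Dimensions}

\begin{Theorem}\label{thm:density}
If $(H_i)_{i\in I}$ is an $r$-separated family in a space $V$ of dimension $N\ge1$, then
\begin{equation*}
\sum_{i\in I}\dim H_i\le2N\log_rN .
\end{equation*}
\end{Theorem}

\begin{proof}
Let $t=|I|$. Among the nonzero subspaces of $V$, choose one, $U$, for which
\begin{equation*}
\mu=\frac1{\dim U}\sum_{i\in I}\dim(U\cap H_i)
\end{equation*}
is as large as possible. Then $\mu\ge\frac1N\sum_i\dim H_i$, so it suffices to prove that $r^\mu\le N^2$.

Fix $J\subseteq I$ and put $U'=\sum_{j\in J}U_j$. For every $i\in I$,
\begin{equation*}
c_U(J)-c_U(J\cup\{i\})=\dim U_i-\dim(U'\cap H_i),
\end{equation*}
and both sides vanish when $i\in J$. The choice of $U$ gives $\sum_i\dim(U'\cap H_i)\le\mu\dim U'$. Summing over $i$, we find that these differences add up to at least $\mu c_U(J)$, \textit{i.e.},
\begin{equation}\label{eq:drop}
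\sum_{i\notin J}c_U(J\cup\{i\})\le(t-|J|-\mu)\,c_U(J).
\end{equation}
Let $Y(z)=\sum_{J\subseteq I}c_U(J)z^{|J|}$. For $z\ge0$, \eqref{eq:drop} yields
\begin{align*}
Y'(z)&=\sum_{J\subseteq I}z^{|J|}\sum_{i\notin J}c_U(J\cup\{i\})\\
&\le(t-\mu)Y(z)-zY'(z).
\end{align*}
Thus $Y'(z)/Y(z)\le(t-\mu)/(1+z)$. Since $Y(0)=\dim U\le N$, integration gives $Y(r-1)\le Nr^{t-\mu}$.

Finally, the inclusion of $U$ in $V$ is a nonzero element of $\X(\emptyset,\emptyset)$. Theorem \ref{thm:generic} with $T=\emptyset$ therefore gives $r^t\le NY(r-1)\le N^2r^{t-\mu}$.
\end{proof}

For a full family, the left side in Theorem \ref{thm:density} is $|I|N/r$. Lemma \ref{lem:code} then gives the following by-product, which improves \eqref{eq:AG} by a factor of order $\log r$ in the exponent.

\begin{Corollary}
A linear $(k+r,k)$ MDS code whose systematic nodes have the optimal repair bandwidth satisfies $N\ge r^{(k-1)/(2r)}$.
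\end{Corollary}

For $r=2$ this gives the coefficient $4$. To go below it, we use Theorem \ref{thm:density} inside the sum in Theorem \ref{thm:exempt}.

\subsection{Codes with Two Parities}

Let $(H_i)_{i\in I}$ be a full $2$-separated family in a space of dimension $N\ge2$. For $J\subseteq I$, put $W_J=\bigcap_{j\in J}H_j^\perp$, so that $\dim W_J=c(J)$. By both parts of Lemma \ref{lem:ops},
\begin{equation}\label{eq:dualfam}
(W_{J\cup\{i\}})_{i\in I\setminus J}\ \text{ is $2$-separated in }W_J .
\end{equation}
Property (P2) of this family gives
\begin{equation}\label{eq:half}
c(J\cup\{i\})\le c(J)/2,\quad i\notin J,
\end{equation}
and hence
\begin{equation}\label{eq:size}
c(J)\le N2^{-|J|}.
\end{equation}
Estimate \eqref{eq:half} concerns one index at a time. The next lemma shows that it cannot be nearly tight for many indices at once.

\begin{Lemma}\label{lem:ext}
With $m=\log_2N$, every $J\subseteq I$ satisfies
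\begin{equation*}
\sum_{i\in I\setminus J}c(J\cup\{i\})\le2(m-|J|)\,c(J).
\end{equation*}
\end{Lemma}

\begin{proof}
If $c(J)=0$, both sides are zero. Otherwise, Theorem \ref{thm:density} applied to the family \eqref{eq:dualfam} bounds the left side by $2c(J)\log_2c(J)$, and $\log_2c(J)\le m-|J|$ by \eqref{eq:size}.
\end{proof}

\begin{Theorem}\label{thm:main}
A full $2$-separated family in a space of dimension $N\ge2$ has size
\begin{equation*}
t\le\frac{\log(228/35)}{\log(12/7)}\log_2N<3.477\log_2N .
\end{equation*}
\end{Theorem}

\begin{proof}
Let $m=\log_2N$. Choose a set $T\subseteq I$ of the largest size $u$ such that $c(T)>0$, and define
\begin{equation}\label{eq:Z}
Z(z)=\sum_{J\subseteq I\setminus T}c(J)z^{|J|}.
\end{equation}
This polynomial has nonnegative coefficients and $Z(0)=N$. By the choice of $u$, its degree is at most $u$. Theorem \ref{thm:exempt} states that
\begin{equation}\label{eq:Z1}
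2^t\le NZ(1).
\end{equation}
We have
\begin{equation*}
Z'(z)=\sum_{J\subseteq I\setminus T}z^{|J|}\sum_{i\in I\setminus(T\cup J)}c(J\cup\{i\}).
\end{equation*}
The inner sum is at most $\frac12(t-u-|J|)c(J)$ by \eqref{eq:half}, and at most $2(m-|J|)c(J)$ by Lemma \ref{lem:ext}. Since $\sum_J|J|c(J)z^{|J|}=zZ'(z)$, for all $z\ge0$ we obtain
\begin{equation}\label{eq:ode}
\frac{Z'(z)}{Z(z)}\le\frac{t-u}{2+z}\quad\text{and}\quad\frac{Z'(z)}{Z(z)}\le\frac{2m}{1+2z}.
\end{equation}
We estimate $Z(1)$ in three stages.
\begin{itemize}
\item[(a)] Integrating the first inequality in \eqref{eq:ode} from $0$ to $1/3$ gives
\begin{equation*}
Z(1/3)\le N(7/6)^{t-u}.
\end{equation*}
\item[(b)] Integrating the second one from $1/3$ to $6/7$ gives
\begin{equation*}
\frac{Z(6/7)}{Z(1/3)}\le\left(\frac{1+12/7}{1+2/3}\right)^m=(57/35)^m.
\end{equation*}
\item[(c)] Since $Z$ has nonnegative coefficients and degree at most $u$,
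\begin{equation*}
Z(1)\le(7/6)^uZ(6/7).
\end{equation*}
\end{itemize}
When these estimates are multiplied, the unknown $u$ cancels. Together with \eqref{eq:Z1} and $N^2=4^m$, they give
\begin{equation*}
2^t\le4^m(7/6)^t(57/35)^m,
\end{equation*}
\textit{i.e.}, $(12/7)^t\le(228/35)^m$. The resulting coefficient is $3.4768\ldots$
\end{proof}

Combining Theorem \ref{thm:main} with Lemma \ref{lem:code}, and noting that $2^{1/3.477}>1.22$, we get our main result.

\begin{Corollary}\label{cor:main}
A linear $(k+2,k)$ MDS code whose systematic nodes have the optimal repair bandwidth satisfies
\begin{equation*}
k\le3.477\log_2N+1\quad\text{and}\quad N\ge1.22^{\,k-1}.
\end{equation*}
\end{Corollary}

\begin{Remark}
The transformation of \cite{LTT} applied to the long MDS code \cite{WTB} gives two-parity codes with $k=3m$ and $N=2^{m+1}$ in which all the nodes are repaired optimally. Hence, whether one repairs the systematic nodes or all the nodes, the least possible sub-packetization level lies between $1.22^{k-1}$ and $O(1.26^k)$. The base of the lower bound \eqref{eq:AG} is $\sqrt{4/3}<1.155$.
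\end{Remark}

\subsection{The Exact Length for Small Sub-Packetization Levels}

For small $N$, the sum in Theorem \ref{thm:exempt} can be bounded term by term, and the answer is sharp. The case $m=2$ below is due to Ihringer \cite{Ihringer}.

\begin{Theorem}\label{thm:small}
Let $m\in\{1,2,3,4\}$. A full $2$-separated family in a space of dimension $N$, $2\le N\le2^m$, has size at most $3m$.
\end{Theorem}

\begin{proof}
Suppose that there is such a family of size $3m+1$. Define $T$, $u$, and $Z$ as in \eqref{eq:Z}, and let $Z_j$ be the coefficient of $z^j$ in $Z$. We have $u\ge1$ since $c(\{i\})=N/2$, and $u\le m$ by \eqref{eq:size}. Inequality \eqref{eq:Z1} requires $Z(1)\ge2^{2m+1}$. On the other hand, \eqref{eq:size} gives
\begin{equation}\label{eq:B}
Z_j\le\binom{3m+1-u}{j}2^{m-j},\quad 0\le j\le u.
\end{equation}
The resulting upper bounds on $Z(1)$ are listed in Table \ref{tab:small}. They give a contradiction for $m\le3$, and for $m=4$ with $u\le2$. In particular, the theorem holds for $m=1$ and $m=2$, and we use this in the two remaining cases.

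\begin{table}[htbp]
\begin{center}
\caption{The upper bounds on $Z(1)$ obtained from \eqref{eq:B}}\label{tab:small}
\begin{tabular}{|c|c|c|c|c||c|}
\hline
 & $u=1$ & $u=2$ & $u=3$ & $u=4$ & $2^{2m+1}$\\
\hline\hline
$m=1$ & 5 & & & & 8\\
\hline
$m=2$ & 16 & 24 & & & 32\\
\hline
$m=3$ & 44 & 96 & 113 & & 128\\
\hline
$m=4$ & 112 & 324 & 516 & 526 & 512\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{itemize}
\item[(i)] Let $m=4$ and $u=3$, so that $|I\setminus T|=10$. Fix $J\subseteq I\setminus T$ with $|J|=2$. Then $c(J)\le4$, and $c(J\cup\{i\})\le2$ for each of the other eight indices $i\in I\setminus T$. Equality forces $c(J)=4$. By \eqref{eq:dualfam}, the indices with equality then give a full $2$-separated family in the $4$-dimensional space $W_J$, so there are at most six of them. The eight values therefore add up to at most $14$. Each set of size three contains three sets of size two, so $Z_3\le\binom{10}{2}\cdot14/3=210$. With \eqref{eq:B} for $j\le2$,
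\begin{equation*}
Z(1)\le16+80+180+210=486<512.
\end{equation*}

\item[(ii)] Let $m=4$ and $u=4$, so that $|I\setminus T|=9$. Fix $J\subseteq I\setminus T$ with $|J|=3$. Then $c(J)\le2$ and $c(J\cup\{i\})\le1$. The indices with equality give a full $2$-separated family in a $2$-dimensional space, so there are at most three of them. Hence $Z_4\le\binom93\cdot3/4=63$. With \eqref{eq:B} for $j\le3$,
\begin{equation*}
Z(1)\le16+72+144+168+63=463<512.
\end{equation*}
\end{itemize}
Both cases contradict $Z(1)\ge512$.
\end{proof}

Over a large enough field, the long MDS code has $k=3m$, $N=2^m$, and constant repair matrices \cite{WTB}. Lemma \ref{lem:code} and Theorem \ref{thm:small} thus give the following.

\begin{Corollary}
Let $N\in\{2,4,8,16\}$. A linear $(k+2,k)$ MDS code with sub-packetization level $N$ whose systematic nodes have the optimal repair bandwidth satisfies $k\le3\log_2N+1$. Among such codes with constant repair matrices, over a large enough field, the largest value of $k$ is exactly $3\log_2N$.
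\end{Corollary}

\section{Concluding Remarks}

We gave a generic inequality for repair subspaces and used it to show that a linear two-parity MDS code with the optimal repair bandwidth has at most $3.477\log_2N+1$ systematic nodes. We also showed that the long MDS code is optimal for $N=2,4,8,16$, exactly so among codes with constant repair matrices and to within one node in general.

Two problems are left open. The first is to replace $3.477$ by $3$ for all $N$. Theorem \ref{thm:exempt} holds with equality for the example in Section \ref{sec:ex} and for its tensor powers, provided that $T$ contains one line from each factor. For these families, the loss in Theorem \ref{thm:main} lies entirely in the estimate of $Z(1)$. The second is to extend the method of Theorem \ref{thm:main} to $r\ge3$. There the annihilators of the repair subspaces no longer form a separated family, so a substitute for Lemma \ref{lem:ops}(ii) is needed.

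\end{document}
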